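# Base points in the tempered dual of $p$-adic Chevalley groups

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $G$ be a connected reductive group over a nonarchimedean local field $F$. Harish-Chandra's theory cuts the tempered dual of $G$ into pieces indexed by pairs $(M,\mathcal O)$. Here $M$ is a Levi subgroup, and $\mathcal O$ is an orbit of discrete series of $M$ under twisting by unitary unramified characters. To describe a piece one needs three things: the compact torus $\mathcal O$, the action on it of its stabilizer $W_{\mathcal O}$ in the Weyl group of $M$, and the $R$-groups of its points. Our subject is the second of these.

The torus $\mathcal O$ has no preferred origin, and $W_{\mathcal O}$ acts on it by affine maps. A point fixed by all of $W_{\mathcal O}$ is called a *base point*, and the base point problem asks when one exists. We solve this problem for $SL_n$ over every $F$. We also determine which of the other simply connected Chevalley groups have a base point in every orbit, apart from one family named below.

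Afgoustidis and Aubert **[AA]** showed that base points always exist for the quasi-split symplectic, orthogonal and unitary groups. They used suitable base points to write blocks of the reduced $C^*$-algebra as crossed products (see also **[CC]**). Roche **[R]** found an orbit with no base point in $SL_8$, and Aubert and Plymen **[AP]** observed that the corresponding piece of the tempered dual is a Klein bottle. The general question was raised by Dautheville **[D]**, who knew of no example besides Roche's. Writing $q$ for the order of the residue field, she constructed orbits without base points in $SL_n$ whenever $n$ has a divisor $m\ge2$ with $m\mid q-1$ and $n/m\ge4$. She also proved that base points always exist when $n$ is prime or $n=4$. The same is asserted in **[D]** for $n=6$ and $n=9$, but this is not correct. We end the paper with a direct counterexample in $SL_6$.

We now describe our results. The field $F$ may have any characteristic, and $p$ is its residual characteristic. For $SL_n$ we give a necessary and sufficient condition for an individual orbit to have a base point, in terms of the characters that permute the factors of a discrete series (cf. Theorem 3.3). From it we deduce that
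$$SL_n(F)\text{ has an orbit with no base point}\iff n\ge6,\ n\text{ is composite, and }\gcd\big(n,\,p(q-1)\big)>1$$
(cf. Theorem 3.4).

Outside type $A$, base points always exist for $Sp_{2n}$, $Spin_7$, $Spin_8$ and $G_2$. They fail to exist in some supercuspidal orbit of each of
$$F_4,\quad E_6,\quad E_7,\quad E_8,\quad Spin_N\ \ (N\ge9)$$
(cf. Theorem 3.5). For $N\equiv2\pmod4$ we assume here that $q\not\equiv3\pmod4$. We do not decide the case $N\equiv 2\pmod 4$, $N\geq 10$, $q\equiv3\pmod4$. Among the consequences, the tempered duals of $Spin_9$ and $F_4$ contain Klein bottles (cf. Corollary 3.7).

All the Levi subgroups that require work have derived group a product of special linear groups. We study their discrete series by restriction from general linear groups, using the results of Gelbart–Knapp **[GK]** and Tadić **[T]**, and we compare Weyl group stabilizers as in Goldberg **[G1, G2]**. The device of using two representations whose self-twists differ by an unramified character is taken from **[D]**. We recast it as a condition on the root datum (cf. Proposition 3.2), which is what makes it available in the other types.

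## §1 Notation and preliminaries

Let $\mathfrak o$ be the ring of integers of $F$. Let $\Xi$ be the group of unitary characters of $F^\times$, and $U\subset\Xi$ the subgroup of unramified ones. The group $U$ is a circle, so it is divisible. For a prime $\ell$, there is a ramified character of order $\ell$ if and only if $\ell\mid p(q-1)$. This always holds for $\ell=2$. If $q\not\equiv3\pmod4$, then $\mathfrak o^\times$ has a character of order four, so some ramified quadratic character is a square in $\Xi$.

We use the same letter for an algebraic group and its group of $F$-points. Let $G$ be split and semisimple, with Borel subgroup $TN$, simple roots $\Delta$ and Weyl group $W$. Let $\Lambda$ and $\Lambda^\vee$ be the character and cocharacter lattices of $T$. We identify the group of unitary characters of $T$ with $\Xi\otimes\Lambda$, written additively, by $\mu\otimes\lambda=\mu\circ\lambda$. For $\theta\in\Xi\otimes\Lambda$ and $\gamma\in\Lambda^\vee$ we put $\langle\theta,\gamma\rangle=\theta\circ\gamma\in\Xi$.

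Let $M$ be a standard Levi subgroup, with simple roots $\Delta_M\subset\Delta$. Its lattice of rational characters is
$$\Lambda_M=\{\lambda\in\Lambda\mid\langle\lambda,\beta^\vee\rangle=0\text{ for all }\beta\in\Delta_M\}.$$
The unitary unramified characters of $M$ are those given by elements of $U\otimes\Lambda_M$. We identify $W(M)=N_G(M)/M$ with $\{w\in W\mid w\Delta_M=\Delta_M\}$. This group acts faithfully on $\Lambda_M$.

Let $\mathcal E_2(M)$ be the set of classes of unitary discrete series of $M$. The group $W(M)$ acts on it by ${}^w\sigma(m)=\sigma(\dot w^{-1}m\dot w)$, where $\dot w$ represents $w$. An *orbit* is a set $\mathcal O=\{\sigma u\mid u\in U\otimes\Lambda_M\}$, where $\sigma u$ denotes the twist. We write $W_{\mathcal O}$ and $W_\sigma$ for the stabilizers of $\mathcal O$ and $\sigma$ in $W(M)$. Thus $\sigma$ is a base point exactly when $W_\sigma=W_{\mathcal O}$.

For $\rho\in\mathcal E_2(GL_n(F))$, let $\omega_\rho$ be the central character, and write $\rho\mu=\rho\otimes(\mu\circ\det)$. Put
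$$[\rho]=\{\rho u\mid u\in U\},\qquad X(\rho)=\{\mu\in\Xi\mid\rho\mu\simeq\rho\}.$$
The group $X(\rho)$ is finite, is killed by $n$, and does not change when $\rho$ is twisted. The stabilizer of $[\rho]$ in $\Xi$ is $UX(\rho)$.

**Lemma 1.1.** *Suppose every nontrivial element of $W(M)$ acts on $\Lambda_M$ by $-1$. Then every orbit in $\mathcal E_2(M)$ has a base point. This applies when $M$ is maximal or $M=G$.*

*Proof.* There is at most one nontrivial element $w$. If ${}^w\sigma\simeq\sigma u$, choose an unramified unitary $v$ with $v^2=u$. Then ${}^w(\sigma v)\simeq\sigma uv^{-1}=\sigma v$. ∎

**Lemma 1.2.** *Let $\eta\in\Xi$ have prime order $\ell$, and let $\omega\in\Xi$. There is a supercuspidal $\rho\in\mathcal E_2(GL_\ell(F))$ with $\omega_\rho=\omega$ and $X(\rho)=\langle\eta\rangle$.*

*Proof.* The local Langlands correspondence for $GL_\ell$ matches supercuspidal representations with irreducible representations of the Weil group. It respects twisting and takes central characters to determinants **[HT, H2, LRS]**. We may therefore work with the Weil group.

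Let $E/F$ be the cyclic extension attached to $\eta$, let $s$ generate its Galois group, and let $E^1$ be the kernel of the norm. Choose a unitary character $\varphi$ of $E^\times$ with $\varphi|_{F^\times}=\omega\eta^{\ell(\ell-1)/2}$. Then $\operatorname{Ind}\varphi$ has determinant $\omega$.

Since $E^1$ is infinite, it contains some $y$ with $y^{\ell^2}\ne1$. Taking norms shows that $y^\ell\notin F^\times$. After multiplying $\varphi$ by a character of $E^\times/F^\times$, we may assume $\varphi(y^\ell)\ne1$. By Hilbert's Theorem 90, $\varphi^\ell$ is then not Galois invariant. In particular $\operatorname{Ind}\varphi$ is irreducible, and it is fixed by twisting with $\eta$.

Suppose it is fixed by twisting with $\mu$. Then $\mu^\ell=1$, and $\varphi\cdot(\mu\circ N_{E/F})=\varphi\circ s^j$ for some $j$. Hence $\varphi^\ell=\varphi^\ell\circ s^j$, which forces $s^j=1$. So $\mu\circ N_{E/F}=1$, that is, $\mu\in\langle\eta\rangle$. ∎

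## §2 Twisting and restriction

In this section $M$ is embedded as a closed subgroup of a group $\widetilde M=GL_{n_1}\times\dots\times GL_{n_r}$ and contains its derived group. Factors with $n_i=1$ are allowed. For $\pi\in\mathcal E_2(\widetilde M)$, let $\Pi(\pi)$ be the set of classes of irreducible constituents of $\pi|_M$. We call such a set a *packet*. The following facts are in **[GK]** and **[T, §2]**; see also **[H1]** for positive characteristic.

**Lemma 2.1.**

*(a) The restriction $\pi|_M$ is a finite direct sum of discrete series, and $\widetilde M$ permutes $\Pi(\pi)$ transitively.*

*(b) Every element of $\mathcal E_2(M)$ lies in a packet.*

*(c) We have $\Pi(\pi)=\Pi(\pi')$ if and only if $\pi'$ is a twist of $\pi$ by a character of $\widetilde M/M$.* ∎

By (a), the packets are the orbits of the adjoint group $\prod PGL_{n_i}(F)$ of $M$. Hence they are permuted by $W(M)$ and by unramified twists. For $SL_n$ the next lemma is **[G1, Lemma 2.3]**, and for its first implication compare **[G2, Corollary 2.2]**. The argument with Whittaker functionals is a standard one.

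**Lemma 2.2.** *Let $\sigma$ belong to the packet $\Pi$, let $w\in W(M)$, and let $u$ be an unramified unitary character of $M$. Then ${}^w\sigma\simeq\sigma u$ if and only if ${}^w\Pi=\Pi u$.*

*Proof.* Packets that meet are equal, which gives one implication.

Conversely, suppose ${}^w\Pi=\Pi u$, with $\Pi=\Pi(\pi)$. For each nondegenerate character of $N\cap M$, the space of Whittaker functionals on $\pi$ has dimension one **[GKa, J]**. So exactly one member of $\Pi$ is generic for that character. By Lemma 2.1(a), a maximal torus of $\widetilde M$ containing $T$ is transitive on $\Pi$. Hence $\sigma$ is $\psi$-generic for some nondegenerate $\psi$, and $\sigma u$ is the only $\psi$-generic member of $\Pi u$.

Choose a pinning $(x_\alpha)_{\alpha\in\Delta}$ of $G$ for which the character $\psi\circ x_\beta$ of $F$ is the same for all $\beta\in\Delta_M$. The representative $\dot w$ attached to this pinning satisfies $\dot w\,x_\beta(c)\,\dot w^{-1}=x_{w\beta}(c)$ whenever $\beta$ and $w\beta$ are simple **[S, 9.3.5]**. So $\dot w$ normalizes $N\cap M$ and fixes $\psi$. Therefore ${}^w\sigma$ is a $\psi$-generic member of $\Pi u$, and ${}^w\sigma\simeq\sigma u$. ∎

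We apply this in two situations. First let $G=SL_n$ and $M=\widetilde M\cap G$. The characters of $\widetilde M/M$ are the $\eta\circ\det$, and $W(M)$ is the group of permutations of blocks of equal size.

**Corollary 2.3.** *Let $G=SL_n$, let $\sigma\in\Pi(\pi_1\otimes\dots\otimes\pi_r)$, and let $\mathcal O$ be the orbit of $\sigma$. Then*
$$W_\sigma=\{w\mid\text{for some }\eta\in\Xi,\ \pi_{w(i)}\simeq\pi_i\eta\text{ for all }i\},$$
$$W_{\mathcal O}=\{w\mid\text{for some }\eta\in\Xi,\ [\pi_{w(i)}]=[\pi_i\eta]\text{ for all }i\}.$$
*The packets that meet $\mathcal O$ are the $\Pi(\pi_1'\otimes\dots\otimes\pi_r')$ with $\pi_i'\in[\pi_i]$.* ∎

For the second situation, $G$ is any split semisimple group. We say that $M$ is *of type $A_1^k$* if $\Delta_M=\{\beta_1,\dots,\beta_k\}$ consists of pairwise orthogonal roots, and there are $\lambda_1,\dots,\lambda_k\in\Lambda$ with $\langle\lambda_i,\beta_j^\vee\rangle=\delta_{ij}$. The second condition is automatic when $G$ is simply connected. It gives $\Lambda=\Lambda_M\oplus\bigoplus_i\mathbb Z\lambda_i$. Consequently an element of $\Xi\otimes\Lambda$, or of $U\otimes\Lambda$, that pairs trivially with every $\beta_i^\vee$ lies in $\Xi\otimes\Lambda_M$, or in $U\otimes\Lambda_M$ respectively.

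Let $r_i:M\to GL_2$ be the irreducible representation with weights $\lambda_i$ and $\lambda_i-\beta_i$. Its determinant is $d_i=2\lambda_i-\beta_i\in\Lambda_M$. Let $D$ be the split torus with character lattice $\Lambda_M$. The maps $r_i$ and the quotient map $M\to D$ identify $M$ with
$$\{(g_1,\dots,g_k,x)\mid\det g_i=d_i(x)\text{ for all }i\}\ \subset\ \widetilde M=GL_2^k\times D.$$

Consider pairs $(\rho,\theta)$, where $\rho=(\rho_1,\dots,\rho_k)$ is a list of discrete series of $GL_2(F)$, and $\theta\in\Xi\otimes\Lambda$ satisfies $\langle\theta,\beta_i^\vee\rangle=\omega_{\rho_i}$ for all $i$. Then
$$\nu=\theta-\sum_i\omega_{\rho_i}\otimes\lambda_i$$
is a character of $D$, and we put $\Pi(\rho,\theta)=\Pi(\rho_1\otimes\dots\otimes\rho_k\otimes\nu)$. Every packet has this form. For $w\in W(M)$, write $w\beta_i=\beta_{w(i)}$ and define $w\rho$ by $(w\rho)_{w(i)}=\rho_i$.

**Lemma 2.4.** *Let $M$ be of type $A_1^k$.*

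*(a) We have $\Pi(\rho,\theta)=\Pi(\rho',\theta')$ if and only if there are $\mu_i\in\Xi$ with $\rho_i'\simeq\rho_i\mu_i$ and $\theta'=\theta+\sum\mu_i\otimes\beta_i$.*

*(b) For $u\in U\otimes\Lambda_M$, we have $\Pi(\rho,\theta)u=\Pi(\rho,\theta+u)$.*

*(c) For $w\in W(M)$, we have ${}^w\Pi(\rho,\theta)=\Pi(w\rho,w\theta)$.*

*Proof.* The characters of $\widetilde M/M$ are the $\prod_i\mu_i\big(\det g_i/d_i(x)\big)$. Twisting by such a character replaces $\rho_i$ by $\rho_i\mu_i$ and $\nu$ by $\nu-\sum\mu_i\otimes d_i$. It therefore adds $\sum\mu_i\otimes(2\lambda_i-d_i)=\sum\mu_i\otimes\beta_i$ to $\theta$. This proves (a), and (b) is clear.

For (c), the representation $m\mapsto r_i(\dot w^{-1}m\dot w)$ has highest weight $w\lambda_i$. Since $w\lambda_i-\lambda_{w(i)}$ lies in $\Lambda_M$, this representation is the twist of $r_{w(i)}$ by that rational character. So $w$ replaces $\rho$ by $w\rho$, and $\nu$ by
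$$w\nu+\sum_i\omega_{\rho_i}\otimes(w\lambda_i-\lambda_{w(i)}).$$
Adding $\sum\omega_{\rho_i}\otimes\lambda_{w(i)}$ to this gives $w\theta$. ∎

Put $K(\rho)=\{\sum\mu_i\otimes\beta_i\mid\mu_i\in X(\rho_i)\}$. Lemmas 2.2 and 2.4 give the following.

**Corollary 2.5.** *Let $\sigma\in\Pi(\rho,\theta)$ have orbit $\mathcal O$, and suppose $w\in W(M)$ satisfies $w\rho=\rho$.*

*(a) We have $w\in W_{\mathcal O}$ if and only if $w\theta-\theta\in K(\rho)+U\otimes\Lambda_M$.*

*(b) For $u\in U\otimes\Lambda_M$, the element $w$ fixes $\sigma u$ if and only if $w(\theta+u)-(\theta+u)\in K(\rho)$.* ∎

## §3 Base points

We begin with Levi subgroups of type $A_1^k$. In the next two propositions $\chi$ is the unramified quadratic character.

**Proposition 3.1.** *Let $M$ be of type $A_1^k$, and suppose the $\beta_i$ are all congruent modulo $2\Lambda$. Then every orbit in $\mathcal E_2(M)$ has a base point. In particular this holds when $k\le1$.*

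*Proof.* Let $\sigma\in\Pi(\rho,\theta)$ have orbit $\mathcal O$. By Lemma 2.4(a), we may assume that $\rho_i\simeq\rho_j$ whenever one is a twist of the other. Then Lemma 2.4 shows that $w\rho=\rho$ for all $w\in W_{\mathcal O}$.

Let $Y$ be the group generated by the $X(\rho_i)$. It is finite and killed by $2$, so the hypothesis gives $K(\rho)=Y\otimes\beta_1$. (If $k=0$, read this as $0$.)

A uniformizer $\varpi$ gives a decomposition $\Xi=\Xi^0\times U$, where $\Xi^0$ consists of the characters trivial on $\varpi$. We can choose $\varpi$ so that the projection to $\Xi^0$ maps $Y$ into itself. If $\chi\in Y$, any $\varpi$ will do. If $\chi\notin Y$, then $Y$ restricts injectively to $\mathfrak o^\times$. So $\mathfrak o^\times$ surjects onto the dual of $Y$, and some uniformizer is killed by all of $Y$.

Write $\theta=\theta^0+\theta^1$ with $\theta^0\in\Xi^0\otimes\Lambda$ and $\theta^1\in U\otimes\Lambda$. The character $\langle\theta^1,\beta_i^\vee\rangle$ is the $U$-component of $\omega_{\rho_i}$. Choose a square root $v_i\in U$ of it, with $v_i=v_j$ whenever $\rho_i\simeq\rho_j$. Put
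$$\theta'=\theta^0+\sum_iv_i\otimes\beta_i.$$
Then $u=\theta'-\theta$ is unramified and pairs trivially with each $\beta_i^\vee$, so $u\in U\otimes\Lambda_M$.

Let $w\in W_{\mathcal O}$. Projecting the relation of Corollary 2.5(a) to $\Xi^0\otimes\Lambda$, we get $w\theta^0-\theta^0\in K(\rho)$. Also $w$ fixes $\sum v_i\otimes\beta_i$. Hence $w\theta'-\theta'\in K(\rho)$, and $w$ fixes $\sigma u$ by Corollary 2.5(b). ∎

**Proposition 3.2.** *Let $M$ be of type $A_1^k$, and let $\eta$ be a ramified quadratic character. Suppose that $w\in W(M)$, $\theta\in\Xi\otimes\Lambda$ and $\gamma,\delta\in\Lambda^\vee$ satisfy:*

*(i) $w\beta_1=\beta_1$ and $w\theta-\theta=\eta\otimes(\beta_1+\beta)$, where $\beta$ is a sum of some of $\beta_2,\dots,\beta_k$;*

*(ii) $w\gamma=\gamma$, and $\langle\beta_1,\gamma\rangle$ is odd;*

*(iii) $\langle\beta_1,\delta\rangle$ is odd, and $\langle\beta_i,\delta\rangle$ is even for $i\ge2$.*

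*Then there is a supercuspidal orbit $\mathcal O\subset\mathcal E_2(M)$ such that $w\in W_{\mathcal O}$ and $w$ has no fixed point in $\mathcal O$.*

*Proof.* Put $\omega_i=\langle\theta,\beta_i^\vee\rangle$. By (i), $w\theta-\theta$ pairs trivially with each $\beta_j^\vee$, so $\omega_{w(i)}=\omega_i$. By Lemma 1.2 we can choose supercuspidal representations $\rho_i$ with central characters $\omega_i$, such that $w\rho=\rho$ and
$$X(\rho_1)=\{1,\eta\chi\},\qquad X(\rho_i)=\{1,\eta\}\quad(i\ge2).$$
Let $\mathcal O$ be the orbit of some $\sigma\in\Pi(\rho,\theta)$. We have
$$w\theta-\theta=(\eta\chi\otimes\beta_1+\eta\otimes\beta)+\chi\otimes\beta_1.$$
The first term is in $K(\rho)$. The second is in $U\otimes\Lambda_M$, since it pairs trivially with each $\beta_i^\vee$. So $w\in W_{\mathcal O}$.

Suppose $w$ fixes $\sigma u$. By Corollary 2.5(b) and (i),
$$wu-u=\sum_i\mu_i\otimes\beta_i,\qquad\text{with }\mu_1\in\{\eta,\chi\}\text{ and }\mu_i\in\{1,\eta\}\text{ for }i\ge2.$$
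Pair this with $\delta$. The left side gives an unramified character, and the right side gives $\mu_1$. Hence $\mu_1=\chi$. Now pair it with $\gamma$. The left side gives $1$, while the right side gives $\chi$ or $\chi\eta$. This is a contradiction. ∎

We next treat $SL_n$, for an arbitrary Levi subgroup. Let $\pi=\pi_1\otimes\dots\otimes\pi_r\in\mathcal E_2(\widetilde M)$. Let $A$ be the group of those $\eta\in\Xi$ for which the list $[\pi_1\eta],\dots,[\pi_r\eta]$ is a rearrangement of $[\pi_1],\dots,[\pi_r]$. Let
$$A_0=\bigcap_iUX(\pi_i)$$
be the subgroup that fixes every $[\pi_i]$.

**Theorem 3.3.** *Let $G=SL_n$, and let $\mathcal O$ be the orbit of a member of $\Pi(\pi)$. Then $\mathcal O$ has a base point if and only if there is a subgroup $B\subset A$ such that*
$$A=BA_0\qquad\text{and}\qquad B\cap UX(\pi_i)\subset X(\pi_i)\ \text{ for all }i.$$

*Proof.* Suppose $B$ exists. It permutes the classes $[\pi_i]$, and the stabilizer in $B$ of a class fixes each member of that class. We can therefore choose a member $\rho_c$ of each such class $c$, in such a way that $\rho_{cb}\simeq\rho_cb$ for all $b\in B$. Put $\pi_i'=\rho_{[\pi_i]}$.

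Let $w\in W_{\mathcal O}$. By Corollary 2.3 and the equality $A=BA_0$, there is $b\in B$ with $[\pi_{w(i)}]=[\pi_ib]$ for all $i$. Then $\pi'_{w(i)}\simeq\pi_i'b$ for all $i$. By Corollary 2.3 again, any point of $\mathcal O$ in $\Pi(\pi_1'\otimes\dots\otimes\pi_r')$ is a base point.

Conversely, suppose $\mathcal O$ has a base point $\sigma$. The condition on $B$ depends only on the classes $[\pi_i]$, so we may assume $\sigma\in\Pi(\pi)$. Let $B'\subset A$ be the group of characters that rearrange the list $\pi_1,\dots,\pi_r$ itself. Given $a\in A$, choose $w$ with $[\pi_{w(i)}]=[\pi_ia]$ for all $i$. Then $w\in W_{\mathcal O}=W_\sigma$, so there is $b\in B'$ with $\pi_{w(i)}\simeq\pi_ib$ for all $i$. Thus $ab^{-1}\in A_0$, and $A=B'A_0$.

Call $\{i,j\}$ an *exceptional pair* if $[\pi_i]=[\pi_j]$ but $\pi_i\not\simeq\pi_j$. In that case the transposition $(i\,j)$ lies in $W_{\mathcal O}=W_\sigma$. So some $b_{ij}\in B'\cap A_0$ interchanges $\pi_i$ and $\pi_j$ and fixes all other $\pi_t$. Since $b_{ij}\notin X(\pi_i)$, it fixes no twist of $\pi_i$. Hence no $\pi_t$ with $t\ne i,j$ is a twist of $\pi_i$. It follows that distinct exceptional pairs are disjoint, and that $B'$ preserves the set $\{\pi_i,\pi_j\}$.

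Let $B$ be the subgroup of $B'$ that fixes $\pi_i$ for every $i$ belonging to an exceptional pair. Any element of $B'$ can be moved into $B$ by multiplying it by some of the $b_{ij}$. So $A=BA_0$.

Finally let $b\in B\cap UX(\pi_i)$. Then $\pi_ib\simeq\pi_j$ for some $j$ with $[\pi_j]=[\pi_i]$. If $i$ belongs to an exceptional pair, then $b$ fixes $\pi_i$ by the definition of $B$. Otherwise $\pi_j\simeq\pi_i$. In both cases $b\in X(\pi_i)$. ∎

**Theorem 3.4.** *Let $n\ge2$. The group $SL_n(F)$ has an orbit with no base point if and only if $n\ge6$, $n$ is composite, and $\gcd(n,p(q-1))>1$. The orbit may then be taken to be supercuspidal.*

*Proof.* Comparing central characters, we see that $\eta^n\in U$ for all $\eta\in A$.

If $\gcd(n,p(q-1))=1$, this gives $A=A_0=U$, and Theorem 3.3 applies with $B=1$.

Let $n$ be prime. If $A=A_0$, take $B=1$. Otherwise some $\eta\in A$ moves a class $[\pi_i]$, and since $\eta^n\in U$ it moves this class through $n$ distinct classes. Then $M=T$, and Proposition 3.1 applies.

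If $n=4$, every Levi subgroup is covered by Lemma 1.1 or Proposition 3.1.

Now suppose the three conditions hold, and choose a prime $\ell$ dividing both $n$ and $p(q-1)$. If $n=2\ell$, replace $\ell$ by $2$. In all cases we then have $n=\ell k$ with $k\ge3$. Let $\eta$ and $\chi$ be characters of order $\ell$, with $\eta$ ramified and $\chi$ unramified. By Lemma 1.2 there are supercuspidal representations $\rho_1,\rho_2$ of $GL_\ell(F)$ with
$$X(\rho_1)=\langle\eta\rangle,\qquad X(\rho_2)=\langle\eta\chi\rangle.$$
These two groups meet trivially. Choose $\xi_1,\dots,\xi_{k-2}\in\Xi$. Let $\pi$ have as its factors $\rho_1$, $\rho_2$ and the characters $\xi_j\eta^a$ of $GL_1(F)$, for $1\le j\le k-2$ and $0\le a<\ell$.

Then $\eta\in A$. Also $A_0=U$, because there is a block of size one. A group $B$ as in Theorem 3.3 would therefore contain an element $b\in\eta U$. This element lies in both $UX(\rho_1)$ and $UX(\rho_2)$, so $b\in X(\rho_1)\cap X(\rho_2)=\{1\}$. That is impossible, since $\eta$ is ramified. ∎

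We turn to the remaining types. Roots are numbered, and coordinates chosen, as in the plates of **[B]**.

**Theorem 3.5.** *Let $G$ be split, simply connected and almost simple, and not of type $A$. If $G$ has type $D_n$ with $n$ odd, assume $q\not\equiv3\pmod4$. Then every orbit of every Levi subgroup has a base point if and only if $G$ has type $C_n$ $(n\ge2)$, $B_3$, $D_4$ or $G_2$. In all other cases there is a supercuspidal orbit with no base point.*

*Proof.* We first show that base points exist in the four listed cases. In rank at most three, every Levi subgroup is covered by Lemma 1.1 or Proposition 3.1. This disposes of $G_2$ and $B_3$.

In type $D_4$ the same two results leave only $|\Delta_M|=2$. If the two roots are orthogonal, they are among $\alpha_1,\alpha_3,\alpha_4$. Each of these is congruent modulo $2\Lambda$ to the fundamental weight of the central node, so Proposition 3.1 applies. Otherwise, by triality, we may take $\Delta_M=\{e_1-e_2,\,e_2-e_3\}$. The only nontrivial element of $W(M)$ is then
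$$(e_1,e_2,e_3,e_4)\mapsto(-e_3,-e_2,-e_1,-e_4).$$
It acts on $\Lambda_M$ by $-1$, so Lemma 1.1 applies.

Type $C_n$ is treated in **[AA]**, and we recall the argument. A discrete series of a Levi subgroup has the form $\pi_1\otimes\dots\otimes\pi_r\otimes\tau$, with $\tau$ on a smaller symplectic group. The Weyl group permutes the $\pi_i$, replaces some of them by their contragredients, and fixes $\tau$. A class $[\rho]$ equal to its own contragredient contains a self-dual member, since $U$ is divisible. So one can choose a member of every class compatibly with contragredients. Replacing each $\pi_i$ by the chosen member of $[\pi_i]$ gives a base point.

In the other cases we apply Proposition 3.2. For the spin groups, put $h=\frac12(e_1+\dots+e_n)$. Then $\Lambda=\mathbb Z^n+\mathbb Zh$, and $\Lambda^\vee$ consists of the integer vectors with even coordinate sum. In all three spin cases we take $\beta_1=e_1-e_2$ and $\delta=e_1+e_3$.

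*Type $B_n$, $n\ge4$.* Take $\beta_2=e_n$, and let $w$ change the signs of $e_3,\dots,e_{n-1}$. Take $\theta=\eta\otimes h$ and $\gamma=e_1+e_n$. Then
$$wh-h=e_1+e_2+e_n-2h\equiv\beta_1+\beta_2\pmod{2\Lambda}.$$

*Type $D_n$, $n\ge6$ even.* Take $\beta_2=e_{n-1}-e_n$, and let $w$ change the signs of $e_3,\dots,e_{n-2}$. Take $\theta=\eta\otimes h$ and $\gamma=e_1+e_n$. Then
$$wh-h=e_1+e_2+e_{n-1}+e_n-2h\equiv\beta_1+\beta_2\pmod{2\Lambda}.$$

*Type $D_n$, $n\ge5$ odd.* By the assumption on $q$, we may choose $\eta=\mu^2$ with $\mu\in\Xi$. Take $\beta_2=e_{n-1}-e_n$ and $\beta_3=e_{n-1}+e_n$. Let $w$ change the signs of $e_3,\dots,e_{n-2}$ and of $e_n$, so that it interchanges $\beta_2$ and $\beta_3$. Take $\theta=\mu\otimes(e_3+\dots+e_{n-2})$ and $\gamma=e_1+e_{n-1}$. Then
$$w\theta-\theta=\eta\otimes(e_3+\dots+e_{n-2})=\eta\otimes(\beta_1+\beta_2).$$

In each of these three cases (i) has just been checked, and (ii) and (iii) are immediate.

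*Type $F_4$.* Take $(\beta_1,\beta_2)=(\alpha_2,\alpha_4)$. Let $w$ be the reflection in the short root $\alpha=\alpha_2+2\alpha_3+\alpha_4$. The pairings of $\alpha$ with $\alpha_1^\vee,\dots,\alpha_4^\vee$ are $-1,0,1,0$. So $w$ fixes $\beta_1$ and $\beta_2$, and $w\alpha_3-\alpha_3=-\alpha$. Thus (i) holds for $\theta=\eta\otimes\alpha_3$. Take $\gamma=\alpha_1^\vee+\alpha_3^\vee$. It is fixed by $w$, and $\langle\beta_1,\gamma\rangle=-3$. Condition (iii) holds for $\delta=\alpha_1^\vee$.

*Types $E_6$, $E_7$, $E_8$.* Take $(\beta_1,\beta_2,\beta_3)=(\alpha_3,\alpha_2,\alpha_5)$. Let $w$ be the reflection in the root $\alpha=\alpha_2+\alpha_3+2\alpha_4+\alpha_5$. This root is orthogonal to the $\beta_i$, and it pairs to $-1$ with both $\alpha_1^\vee$ and $\alpha_6^\vee$. So $w\alpha_1-\alpha_1=\alpha$, and (i) holds for $\theta=\eta\otimes\alpha_1$. Conditions (ii) and (iii) hold for $\gamma=\alpha_1^\vee-\alpha_6^\vee$ and $\delta=\alpha_1^\vee$. ∎

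*Remark 3.6.* The last construction also applies to the adjoint groups of types $E_6$ and $E_7$. Indeed, the elements $\lambda_1=-\alpha_1$, $\lambda_2=\alpha_1+\alpha_6-\alpha_4$ and $\lambda_3=-\alpha_6$ of the root lattice show that $M$ is still of type $A_1^3$. Thus $G_2$ is the only split almost simple exceptional group in which base points always exist.

Suppose $W_{\mathcal O}$ acts freely on $\mathcal O$. Then every representation parabolically induced from a point of $\mathcal O$ is irreducible, and the resulting piece of the tempered dual is parametrized by $\mathcal O/W_{\mathcal O}$ **[W, III.4.1, IV.2.2]**. A $W$-invariant inner product makes this quotient a closed flat manifold.

**Corollary 3.7.** *Let $G$ be $Spin_9$, $F_4$, $E_6$, $E_7$ or $E_8$. There is a supercuspidal orbit $\mathcal O$ on which $W_{\mathcal O}\simeq\mathbb Z/2$ acts freely, and $\mathcal O/W_{\mathcal O}$ is non-orientable of dimension $2,2,3,4,5$ respectively. In the first two cases it is a Klein bottle.*

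*Proof.* In these cases the element $w$ above acts on $\Lambda_M\otimes\mathbb R$ as a reflection, and $\theta$ has order two. Choose $\lambda\in\Lambda_M$ on the reflecting hyperplane, general enough that its stabilizer in $W(M)$ is $\{1,w\}$. For $\xi\in\Xi$, put $\theta_\xi=\theta+\xi\otimes\lambda$. This character still satisfies (i), and the characters $\omega_i$ are unchanged. Let $\mathcal O$ be the orbit that Proposition 3.2 attaches to $\theta_\xi$.

Let $w'\in W_{\mathcal O}$. By Lemma 2.4,
$$w'\theta_\xi-\theta_\xi\in\sum_i\mu_i\otimes\beta_i+U\otimes\Lambda_M,$$
where each $\mu_i^2$ is a ratio of two of the $\omega_j$. Hence $\mu_i^4=1$, and so $\xi^4\otimes(w'\lambda-\lambda)$ is unramified. If $\xi|_{\mathfrak o^\times}$ has large enough order, this forces $w'\lambda=\lambda$. Thus $W_{\mathcal O}=\{1,w\}$. By Proposition 3.2, $w$ acts without fixed points, and it reverses orientation. ∎

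We finish with the smallest case of Theorem 3.4, which can be checked without any of the theory of §2. Let $G=SL_6(F)$, and let
$$M=\{\operatorname{diag}(a,b,g,h)\in G\mid a,b\in F^\times,\ g,h\in GL_2(F)\}.$$
The coordinates $(a,g,h)$ identify $M$ with $F^\times\times GL_2(F)\times GL_2(F)$. The element $w$ that interchanges $a$ and $b=(a\det g\det h)^{-1}$ acts by
$${}^w(\xi\otimes\rho_1\otimes\rho_2)\simeq\xi^{-1}\otimes\rho_1\xi^{-1}\otimes\rho_2\xi^{-1}.$$
Let $\eta$ be ramified quadratic and $\chi$ unramified quadratic. Choose $\rho_1$ and $\rho_2$ with $X(\rho_1)=\{1,\eta\}$ and $X(\rho_2)=\{1,\eta\chi\}$, and put $\sigma=\eta\otimes\rho_1\otimes\rho_2$. Then ${}^w\sigma\simeq\eta\otimes\rho_1\otimes\rho_2\chi$, so $w$ preserves the orbit of $\sigma$. If $w$ fixed a point $\eta u\otimes\rho_1u_1\otimes\rho_2u_2$ of this orbit, the ramified character $\eta u$ would lie in $X(\rho_1)\cap X(\rho_2)=\{1\}$. So $SL_6(F)$ has an orbit with no base point, for every $F$.

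## References

**[AA]** A. Afgoustidis and A.-M. Aubert, *$C^*$-blocks and crossed products for classical $p$-adic groups*, Int. Math. Res. Not. 2022, no. 22, 17849–17908.

**[AP]** A.-M. Aubert and R. Plymen, *A twisted Hecke algebra, then and now, and a Klein bottle of tempered representations*, arXiv:2603.03027.

**[B]** N. Bourbaki, *Groupes et algèbres de Lie*, Chapitres 4–6, Hermann, 1968.

**[CC]** P. Clare and T. Crisp, *Reduced $C^*$-algebras and $K$-theory for reductive $p$-adic groups*, arXiv:2603.29965.

**[D]** M. Dautheville, *On a basepoint issue in the tempered dual of $p$-adic $SL(n)$*, arXiv:2609.05055.

**[GK]** S. Gelbart and A. Knapp, *$L$-indistinguishability and $R$ groups for the special linear group*, Adv. Math. 43 (1982), 101–121.

**[GKa]** I. M. Gelfand and D. Kazhdan, *Representations of the group $GL(n,K)$ where $K$ is a local field*, in Lie Groups and Their Representations, Halsted, 1975, 95–118.

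**[G1]** D. Goldberg, *$R$-groups and elliptic representations for $SL_n$*, Pacific J. Math. 165 (1994), 77–92.

**[G2]** D. Goldberg, *Reducibility for $SU_n$ and generic elliptic representations*, arXiv:math/0401287.

**[HT]** M. Harris and R. Taylor, *The Geometry and Cohomology of Some Simple Shimura Varieties*, Ann. of Math. Stud. 151, 2001.

**[H1]** G. Henniart, *Représentations des groupes réductifs $p$-adiques et de leurs sous-groupes distingués cocompacts*, J. Algebra 236 (2001), 236–245.

**[H2]** G. Henniart, *Une preuve simple des conjectures de Langlands pour $GL(n)$ sur un corps $p$-adique*, Invent. Math. 139 (2000), 439–455.

**[J]** H. Jacquet, *Generic representations*, in Non-Commutative Harmonic Analysis, Lecture Notes in Math. 587, Springer, 1977, 91–101.

**[LRS]** G. Laumon, M. Rapoport and U. Stuhler, *$\mathcal D$-elliptic sheaves and the Langlands correspondence*, Invent. Math. 113 (1993), 217–338.

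**[R]** A. Roche, *Parabolic induction and the Bernstein decomposition*, Compositio Math. 134 (2002), 113–133.

**[S]** T. A. Springer, *Linear Algebraic Groups*, 2nd ed., Birkhäuser, 1998.

**[T]** M. Tadić, *Notes on representations of non-Archimedean $SL(n)$*, Pacific J. Math. 152 (1992), 375–396.

**[W]** J.-L. Waldspurger, *La formule de Plancherel pour les groupes $p$-adiques (d'après Harish-Chandra)*, J. Inst. Math. Jussieu 2 (2003), 235–333.
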